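\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage{enumitem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Sc}{\mathcal S}
\newcommand{\pd}{\mathfrak p}
\newcommand{\sm}{\mathfrak m}
\newcommand{\bE}{\overline{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\intr}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title[Minimal errors for SDEs with irregular coefficients]{Exact order and asymptotic constants\\ of the minimal errors for strong approximation\\ of SDEs with irregular coefficients}
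\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how well the solution of a scalar stochastic differential equation (SDE) at the final time can be recovered from $n$ evaluations of the driving Brownian motion at fixed times. For piecewise Lipschitz continuous drifts and non-additive diffusions, Ellinger proved a lower bound of order $n^{-3/4}$ for the $L^2$-error. Under the same assumptions on the coefficients we show that, for every $p>0$, the minimal $L^p$-error multiplied by $n^{3/4}$ converges, and we identify the limit.

We also determine the order of the minimal error without any piecewise regularity. For a locally bounded drift $\mu$ and a locally Lipschitz continuous, non-vanishing diffusion $\sigma$, it is given by the second order $L^2$-modulus of smoothness, at scale $n^{-1/2}$, of a primitive of $\mu/\sigma-\sigma'/2$. The lower bound holds in probability and needs assumptions on one interval only. It is proved with a coupling of noise in which the current state of the solution decides whether the noise is resampled.
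\end{abstract}
\maketitle

Let $\mu,\sigma\colon\R\to\R$ be measurable, let $x_0\in\R$ and let $W$ be a Brownian motion on a filtered probability space that satisfies the usual conditions. We are interested in the value at time $1$ of a continuous adapted process $X$ that solves the stochastic differential equation (SDE)
\begin{equation}\label{sde}
\begin{aligned}
dX_t&=\mu(X_t)\,dt+\sigma(X_t)\,dW_t,\quad t\in[0,1],\\
X_0&=x_0.
\end{aligned}
\end{equation}
For $p\in(0,\infty)$, the accuracy that can be reached with $n$ evaluations of $W$ at fixed times is measured by the minimal error
\[
e_p(n)=\inf_{\substack{t_1,\dots,t_n\in[0,1]\\ g\colon\R^n\to\R\text{ measurable}}}\Bigl(\EE\bigl[|X_1-g(W_{t_1},\dots,W_{t_n})|^p\bigr]\Bigr)^{1/p}.
\]
For smooth coefficients, M\"uller-Gronbach \cite{m04} found the order $1/n$ together with the asymptotic constants. It was shown in \cite{hhmg} that local smoothness suffices for the lower bound.

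Among irregular coefficients, the following class has received most attention.
\begin{itemize}
\item[(A1)] There are points $\xi_1<\dots<\xi_k$ such that $\mu$ is Lipschitz continuous on each component of $\R\setminus\{\xi_1,\dots,\xi_k\}$.
\item[(A2)] The function $\sigma$ is Lipschitz continuous and does not vanish at $\xi_1,\dots,\xi_k$.
\item[(A3)] On each component of $\R\setminus\{\xi_1,\dots,\xi_k\}$, the derivative $\sigma'$ exists and is Lipschitz continuous.
\end{itemize}
Existence and uniqueness were obtained in \cite{LS16}. If $\mu'$ is piecewise Lipschitz continuous as well, then $e_p(n)\le cn^{-3/4}$ by \cite{MGY22}. For $\sigma=1$ and discontinuous $\mu$, matching lower bounds for $p\ge1$ were proved in \cite{MGY23,ELL24}. The closest result to ours is due to Ellinger \cite[Theorem 1]{ELL25}. It states that $e_2(n)\ge cn^{-3/4}$ under (A1)--(A3), provided that the function
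\[
\lambda=\frac\mu\sigma-\frac{\sigma'}2
\]
jumps at some $\xi_i$ and that the density of $X_t$ is positive at $\xi_i$ for some $t$. For non-constant $\sigma$ this leaves the case $p<2$ open. To our knowledge, the asymptotic constant has not been determined for any $p$, even for $\sigma=1$.

Our first theorem settles both questions. Let $\gamma(\xi)=\lambda(\xi+)-\lambda(\xi-)$, and let $L^y$ be the semimartingale local time of $X$ at $y$. Put
\begin{equation}\label{M}
\begin{aligned}
M_t=\exp\Bigl(&\int_t^1\bigl(\mu'-\tfrac12(\sigma')^2\bigr)(X_s)\,ds+\int_t^1\sigma'(X_s)\,dW_s\\
&+\sum_{i=1}^k\frac{\mu(\xi_i+)-\mu(\xi_i-)}{\sigma^2(\xi_i)}\bigl(L_1^{\xi_i}-L_t^{\xi_i}\bigr)\Bigr).
\end{aligned}
\end{equation}
This process plays the role of the derivative of $X_1$ with respect to $X_t$. Summing over the jumps $\xi$ of $\lambda$, define
\begin{equation}\label{A}
A_t=\sum_\xi\gamma(\xi)^2|\sigma(\xi)|\int_0^tM_s^2\,dL_s^\xi,\qquad
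\kappa=\frac{13\sqrt2-15\ln(1+\sqrt2)}{45\sqrt\pi},
\end{equation}
and
\begin{equation}\label{Cp}
C_p=\sqrt\kappa\,\bigl(\EE[|W_1|^p]\bigr)^{1/p}\,\inf_\rho\Bigl(\EE\Bigl[\Bigl(\int_0^1\rho(t)^{-3/2}\,dA_t\Bigr)^{p/2}\Bigr]\Bigr)^{1/p},
\end{equation}
where $\rho$ ranges over the positive probability densities on $[0,1]$. For an open interval $I$ we use the condition
\begin{itemize}[leftmargin=6.5em]
\item[(reach)] $\PP(X_{t^*}\in I)>0$ for some $t^*\in[0,1)$.
\end{itemize}

\begin{theorem}\label{thm:const}
Assume (A1)--(A3) and let $p\in(0,\infty)$. Then
\[
\lim_{n\to\infty}n^{3/4}e_p(n)=C_p<\infty.
\]
If there is an $i$ with $\gamma(\xi_i)\ne0$ such that the component of $\{\sigma\neq0\}$ containing $\xi_i$ satisfies (reach), then $C_p>0$. Otherwise there is a $c\in(0,\infty)$ with $e_p(n)\le c/n$ for all $n\in\N$.
\end{theorem}

The density $\rho$ describes the distribution of the evaluation times. For $p=2$, H\"older's inequality gives $C_2=\sqrt\kappa\,(\int_0^1w(t)^{2/5}dt)^{5/4}$, where $w$ is the derivative of $t\mapsto\EE[A_t]$. The number $\kappa$ is the constant that Ivanovs and Podolskij \cite{IP} found for the estimation of Brownian occupation times; see \cite{NO11,Alt21} for earlier work on that problem. In Section~\ref{sec:const} we prove the limit relation more generally for $\lambda$ of bounded variation.

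Much less is known for rougher coefficients. For $\sigma=1$ and drifts of H\"older or Sobolev regularity $\alpha\in(0,1)$, the Euler scheme has rate $(1+\alpha)/2$ up to an arbitrarily small loss \cite{BDG21,DGL23}. In \cite{EMGYa,EMGYb}, particular drifts were constructed for which this rate is essentially optimal. We determine the order for each individual equation.

Let $\Lambda$ denote a primitive of $\lambda$. For an interval $J$ and $f\colon J\to\R$ put $\Delta_r^2f(x)=f(x+r)-2f(x)+f(x-r)$ and
\[
\omega_J(f,\delta)=\sup_{0<r\le\delta}\Bigl(\int_{\{x\colon[x-r,x+r]\subset J\}}|\Delta_r^2f(x)|^2\,dx\Bigr)^{1/2},\qquad\omega_J(\delta)=\omega_J(\Lambda,\delta).
\]

\begin{theorem}\label{thm:lower}
Let $I$ be an open interval that satisfies (reach) and
\begin{itemize}[leftmargin=6.5em]
\item[(local reg)] on $I$, the function $\mu$ is locally bounded, and $\sigma$ is locally Lipschitz continuous and has no zero.
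\end{itemize}
Then for every compact interval $J\subset I$ there is a $c\in(0,\infty)$ such that for all $n\in\N$,
\[
\inf_{\substack{t_1,\dots,t_n\in[0,1]\\ g\colon\R^n\to\R\text{ measurable}}}\PP\Bigl(|X_1-g(W_{t_1},\dots,W_{t_n})|\ge c\,\omega_J(n^{-1/2})\Bigr)\ge c.
\]
In particular, if $\lambda$ has distinct one-sided limits at some $\xi\in I$, then $\inf_nn^{3/4}e_p(n)>0$ for every $p\in(0,\infty)$.
\end{theorem}

The last statement contains Theorems 1 and 4 of \cite{ELL25}. It needs neither the one-sided Lipschitz continuity of $\mu$ and $\sigma'$ nor the global transformation that are assumed there. Nothing is required of the coefficients outside $I$.

The bound is sharp. For $L^p$-errors we show this under the following condition, which is implied by (A1)--(A3).
\begin{itemize}[leftmargin=6.5em]
\item[(global reg)] The function $\mu$ is locally bounded and $\sigma$ is Lipschitz continuous. There are disjoint compact intervals $K_1,\dots,K_m\subset\{\sigma\ne0\}$ and compact intervals $K_j^0\subset\intr K_j$ such that $\mu$ and $\sigma'$ are Lipschitz continuous on each component of $\R\setminus\bigcup_jK_j^0$.
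\end{itemize}

\begin{theorem}\label{thm:upper}
Assume (global reg), and let $\Rc$ be the set of all $j$ with $\PP(X_t\in K_j)>0$ for some $t<1$. Then for every $p\in(0,\infty)$ there is a $c\in(0,\infty)$ such that for all $n\in\N$,
\[
e_p(n)\le c\Bigl(\sum_{j\in\Rc}\omega_{K_j}(n^{-1/2})+\frac1n\Bigr).
\]
This bound is achieved with equidistant evaluations of $W$.
\end{theorem}

If $\lambda$ is not a.e.\ constant on some $K_j$ with $j\in\Rc$, then the term $1/n$ can be dropped, see \eqref{M1}. In that case Theorems~\ref{thm:lower} and~\ref{thm:upper} show that $e_p(n)$ has the exact order $\sum_{j\in\Rc}\omega_{K_j}(n^{-1/2})$, for every $p$. For errors in probability no growth condition is needed.

\begin{cor}\label{cor:char}
Assume (local reg) and that $X$ stays in $I$ almost surely. For a sequence $(r_n)$ of positive numbers the following are equivalent.
\begin{itemize}
\item[(i)] There are approximations $\widehat X_n$, based on $n$ evaluations of $W$ at fixed times, such that $((X_1-\widehat X_n)/r_n)_{n\in\N}$ is tight.
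\item[(ii)] For every compact interval $J\subset I$ we have $\omega_J(n^{-1/2})=O(r_n)$.
\end{itemize}
\end{cor}

By the description of Besov spaces through moduli of smoothness \cite[Chapter 2]{DL}, the rate $(1+\alpha)/2$ with $\alpha\in(0,1)$ is thus attainable if and only if $\lambda\in B^\alpha_{2,\infty}$ locally on $I$. The rate $1$ is attainable if and only if $\lambda\in W^{1,2}$ locally on $I$.

Only evaluations of $W$ are counted here. The method behind our upper bounds uses conditional expectations, and we make no claim about its computational cost. We do not treat methods that also use integrals of $W$, which are covered in \cite{EMGYb}. Nor do we treat adaptive methods, for which the lower bound $n^{-3/4}$ is false in general \cite{Y22}.

Section~\ref{sec:idea} outlines the technique, and Section~\ref{sec:not} fixes the notation. In Section~\ref{sec:local} we estimate the error made in a single time step. Section~\ref{sec:order} contains the proofs of Theorem~\ref{thm:upper}, Theorem~\ref{thm:lower} and Corollary~\ref{cor:char}, and Section~\ref{sec:const} that of Theorem~\ref{thm:const}. Two facts on the law of the solution are proved in the Appendix.

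\section{Introduction of the adapted coupling of noise technique}\label{sec:idea}

The coupling of noise technique of M\"uller-Gronbach and Yaroslavtseva \cite{MGY23} keeps the values of $W$ at the evaluation times and replaces the Brownian bridges between them by independent copies. No method can distinguish the two Brownian motions. Hence the distance of the two solutions bounds the error from below. Ellinger \cite{ELL25} showed that, if the SDE can be transformed to one with Lipschitz continuous coefficients, the mean square of this distance is comparable to the sum of the mean squares of one-step distances.

We add three ingredients. The first is a two-sided estimate of the one-step distance. For a step of length $h$ from $x$, it is governed by the $L^2$-distance of $\Lambda$ from the affine functions on an interval of length about $\sqrt h$ around $x$.

The second is an adapted coupling. We resample the bridge on a time step only if the solution starts this step in a set $B_h$, on which the fourth moment of the one-step distance is controlled by its second moment. The resulting process is still a Brownian motion with the same values at the evaluation times. The Paley--Zygmund inequality then gives a lower bound in probability, which is not affected by irregularities of the coefficients elsewhere. Such a bound can be localized, as in \cite{hhmg}. Higher moments were already used in \cite{MGY23,ELL24} to pass from $p=2$ to $p=1$, but there they came from global upper error bounds.

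The third ingredient gives the constant. Conditionally on the observed values of $W$, the solution $X_1$ is asymptotically normal, so no method can do better asymptotically than the center of this normal law. The reduction to a weighted sum of one-step errors and the optimization over densities of evaluation times follow the pattern of \cite{m04}.

\section{Notation}\label{sec:not}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $o_\PP$, $O_\PP$ for orders in probability. All intervals have positive length. The derivative of a Lipschitz continuous function is set to zero where it does not exist. The letters $c,c_1,c_2,\dots$ denote positive constants. They may depend on the equation, on fixed intervals and on exponents, but not on step sizes, discretizations or the variable $x$. The value of $c$ may change from line to line.

We need four properties of the modulus of a Lipschitz continuous function $f$; for the first two see \cite[Chapter 2]{DL}. First,
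\begin{equation}\label{M1}
\omega_J(f,l\delta)\le l^2\omega_J(f,\delta),\quad l\in\N,
\end{equation}
so that $\omega_J(f,\delta)\ge c\delta^2$ for $\delta\le1$ unless $f$ is affine on $J$. Second, for compact $J$,
\begin{equation}\label{M2}
\liminf_{\delta\to0}\delta^{-2}\omega_J(f,\delta)<\infty\quad\Longrightarrow\quad f'\in W^{1,2}(J)\text{ and }\omega_J(f,\delta)\le c\delta^2.
\end{equation}
Third, let $f_\chi$ be a primitive of $\chi f'$, where $\chi\in C_c^\infty(\intr J)$. Then $\Delta_r^2f_\chi=\chi\Delta_r^2f+O(r^2)$ for small $r$, and $\Delta_r^2f_\chi$ vanishes outside a fixed compact set for $r\le1$. Therefore
\begin{equation}\label{M3}
\omega_\R(f_\chi,\delta)\le c\,(\omega_J(f,\delta)+\delta^2),\quad\delta\le1.
\end{equation}
Fourth, if $f'$ has bounded variation, with variation measure $|Df'|$, then $|\Delta_r^2f(x)|\le r|Df'|([x-r,x+r])$. Hence
\begin{equation}\label{M4}
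\omega_\R(f,\delta)^2\le2\delta^3\,|Df'|(\R)\,\sup_x|Df'|([x-\delta,x+\delta]).
\end{equation}
As $\delta\to0$, the supremum tends to the size of the largest jump of $f'$.

We use the Burkholder--Davis--Gundy (BDG) inequality and the Burkholder--Rosenthal inequality \cite[Theorem 2.12]{HH}. The latter states that for martingale differences $\zeta_i$ with respect to a filtration $(\Gc_i)$ and $p\ge2$,
\begin{equation}\label{ros}
\EE\Bigl[\max_l\Bigl|\sum_{i\le l}\zeta_i\Bigr|^p\Bigr]\le c\,\EE\Bigl[\Bigl(\sum_i\EE[\zeta_i^2|\Gc_{i-1}]\Bigr)^{p/2}\Bigr]+c\sum_i\EE[|\zeta_i|^p].
\end{equation}

\section{One-step errors}\label{sec:local}

\subsection{Transformation and localization}\label{sec:trans}

Assume (global reg) and put $K=\bigcup_jK_j$ and $K^0=\bigcup_jK_j^0$. We use a transformation of the kind introduced in \cite{Zv74}; see also \cite{LS16}. Let $\mu_1$ be the Lipschitz continuous function that equals $\mu$ outside $K^0$ and is affine on each $K_j^0$. Put $\varphi=1_{K^0}(\mu-\mu_1)/\sigma^2$ and
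\[
G(x)=\int_0^x\exp\Bigl(-2\int_0^y\varphi(z)\,dz\Bigr)dy.
\]
Then $G$ is bi-Lipschitz continuous, and $G'$ is Lipschitz continuous and locally constant outside $K^0$. By the It\^o--Tanaka formula, \eqref{sde} is equivalent to the equation
\begin{equation}\label{sdeY}
dY_t=a(Y_t)\,dt+b(Y_t)\,dW_t,\qquad a=(G'\mu_1)\circ G^{-1},\quad b=(G'\sigma)\circ G^{-1},
\end{equation}
for $Y=G(X)$. The coefficients $a$ and $b$ are Lipschitz continuous. So for every $x\in\R$ the SDE \eqref{sde} has a unique strong solution $X^x$ starting from $x$, and its supremum has moments of all orders. Almost everywhere on $K$ we have
\begin{equation}\label{Sprime}
(G'\sigma)'=2G'\cdot(\mu_1/\sigma-\lambda).
\end{equation}
Choose $\chi_j\in C_c^\infty(\intr K_j)$ equal to $1$ near $K_j^0$, and let $\Lambda_j\colon\R\to\R$ be a primitive of $\chi_j\lambda$.

Now assume only (local reg), and let $J'\subset I$ be a compact interval. Choose $z_0\in I$ and $\chi\in C_c^\infty(I)$ with $0\le\chi\le1$ and $\chi=1$ on $J'$. We call
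\[
\sigma^*=\chi\sigma+(1-\chi)\sigma(z_0),\qquad\mu^*=\sigma^*\cdot\bigl(\chi\lambda+\tfrac12(\sigma^*)'\bigr)
\]
the \emph{localized coefficients} for $J'$. They are bounded and agree with $\sigma,\mu$ on $\intr J'$, and $\inf|\sigma^*|>0$. They satisfy (global reg) with $m=1$ and $\operatorname{supp}\chi\subset K_1^0$. For these coefficients $\mu_1=0$, $a=0$ and $\Lambda_1'=\chi\lambda$. A solution of \eqref{sde} and a solution of the localized equation that start at the same time from the same point of $\intr J'$ coincide until they leave $\intr J'$. This follows by applying $G$ and using local uniqueness for Lipschitz continuous coefficients; compare \cite[Lemma 20]{hhmg}.

\subsection{Estimates for one-step errors}

In this subsection we assume (global reg). For $h\in(0,1]$ let $\Pi_hZ=Z-\EE[Z|W_h]$. The one-step error and its norms are
\[
\eta_h(x)=\Pi_hG(X_h^x),\qquad v_p(h,x)=\|\eta_h(x)\|_p.
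\]
For Lipschitz continuous $f\colon\R\to\R$ put
\[
T_hf(x)=\Pi_h\int_0^hf(x+\sigma(x)W_t)\,dW_t.
\]
Note that $T_hf=0$ if $f$ is affine.

\begin{lemma}\label{lem:expand}
Let $p\ge2$. For all $h\in(0,1]$ and $x\in\R$,
\begin{itemize}
\item[(i)] $\|\eta_h(x)+2G'(x)\sum_jT_h\Lambda_j(x)\|_p\le ch^{3/2}(1+x^2)$,
\item[(ii)] $\|T_h\Lambda_j(x)\|_p\le ch^{3/2}(1+x^2)$ if $x\notin K_j$,
\item[(iii)] $v_p(h,x)\le ch(1+x^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\mu$ grows at most linearly and $\sigma$ is Lipschitz continuous,
\[
\|X_t^x-x\|_p\le c\sqrt t\,(1+|x|),\qquad\|X_t^x-x-\sigma(x)W_t\|_p\le ct(1+|x|).
\]
The functions $G'\mu_1$ and $S=G'\sigma$ are Lipschitz continuous. So \eqref{sdeY} and the BDG inequality give $\|\eta_h(x)-T_hS(x)\|_p\le ch^{3/2}(1+|x|)$.

The function $S'+2G'\sum_j\Lambda_j'$ agrees a.e.\ with a Lipschitz continuous function on $\R$. Near $K^0$ this follows from \eqref{Sprime}, and on the components of $\R\setminus K^0$ it follows from (global reg). Moreover, $G'$ is Lipschitz continuous and the $\Lambda_j'$ are bounded. Hence $f=S+2G'(x)\sum_j\Lambda_j$ satisfies $|f(x+z)-\ell(z)|\le cz^2$ for all $z$, with an affine function $\ell$ depending on $x$. By the BDG inequality, $\|T_hf(x)\|_p\le c\sigma^2(x)h^{3/2}$. This proves (i).

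If $x\notin K_j$, then $x$ has distance at least $c$ from the support of $\chi_j$. Thus $|\Lambda_j(x+z)-\Lambda_j(x)|\le cz^2$, and (ii) follows in the same way. Finally, the Lipschitz continuity of $\Lambda_j$ gives $\|T_h\Lambda_j(x)\|_p\le c|\sigma(x)|h$, which yields (iii).
\end{proof}

The next lemma links one-step errors to second differences.

\begin{lemma}\label{lem:key}
Let $p\ge2$ and $c_0\ge1$. There are $c_1,c_2\in(0,\infty)$ with the following property. Let $f$ be Lipschitz continuous, $h\in(0,1]$, $\delta=\sqrt h$ and
\[
F(z)=|\Delta_\delta^2f(z)|^2+\frac1\delta\int_0^\delta|\Delta_r^2f(z)|^2\,dr.
\]
Then for all $x$ with $1/c_0\le|\sigma(x)|\le c_0$,
\begin{align}
\|T_hf(x)\|_2^2&\ge c_1\delta\sup_{r\le\delta}\int_{x-\delta}^{x+\delta}|\Delta_r^2f(z)|^2\,dz,\label{keylow}\\
\|T_hf(x)\|_p^2&\le c_2\delta\int_\R e^{-2|z-x|/\delta}F(z)\,dz.\label{keyup}
\end{align}
\end{lemma}

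\begin{proof}
Put $\varsigma=\sigma(x)$. Replacing $f$ by $f(x+\delta\,\cdot)$ and using Brownian scaling, we may assume that $h=1$ and that the integrand in $T_1f$ is $\phi(W_t)$, where $\phi(z)=f(\varsigma z)$. The right-hand sides are then taken at $x=0$.

We start with \eqref{keylow}. Write $\EE[\int_0^1\phi(W_t)dW_t|W_1]=g(W_1)$. This random variable is centered and square integrable. By It\^o's formula it equals $\int_0^1u(t,W_t)\,dW_t$, where $u(t,z)=\partial_z\EE[g(z+W_{1-t})]$. The function $u$ is smooth on $(0,1)\times\R$ and satisfies $\partial_tu+\frac12\partial_z^2u=0$. With $R=2c_0$ and $Q=[\frac14,\frac34]\times[-R,R]$, the It\^o isometry gives
\[
\|T_1f\|_2^2=\int_0^1\EE\bigl[|\phi(W_t)-u(t,W_t)|^2\bigr]dt\ge c\,\|\phi-u\|_{L^2(Q)}^2.
\]
Let $\ell$ be the orthogonal projection of $\phi$ onto the affine functions in $L^2([-R,R])$, and let $\psi(z)=\int_{-R}^z(z-y)(\phi-\ell)(y)\,dy$. Then $\psi''=\phi-\ell$, and $\psi$ and $\psi'$ vanish at $\pm R$. Fix $\theta\in C_c^\infty((\frac14,\frac34))$ with integral $1$ and put
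\[
\Psi(t,z)=\tfrac12\theta(t)\psi''(z)-\theta'(t)\psi(z).
\]
Integration by parts gives $\int_Qu\Psi=0$, whereas $\int_Q\phi\Psi=\frac12\|\phi-\ell\|^2_{L^2([-R,R])}$. Also $\|\Psi\|_{L^2(Q)}\le c\|\phi-\ell\|_{L^2([-R,R])}$. By the Cauchy--Schwarz inequality,
\[
\|\phi-\ell\|_{L^2([-R,R])}\le c\,\|\phi-u\|_{L^2(Q)}\le c\,\|T_1f\|_2.
\]
So the distance of $f$ from the affine functions in $L^2([-2,2])$ is at most $c\|T_1f\|_2$. For $r\le1$, four times this distance bounds $\|\Delta_r^2f\|_{L^2([-1,1])}$. This proves \eqref{keylow}.

For \eqref{keyup} let $\bar f$ be the convolution of $f$ with $(1-|\cdot|)_+$. Then $\bar f-f=\int_0^1(1-r)\Delta_r^2f\,dr$ and $\bar f''=\Delta_1^2f$. Let $\ell$ now be the tangent of $\bar f$ at $0$. Taylor's formula gives, for every $R>0$,
\[
\int_{-R}^R|f-\ell|^2\le c(1+R)^4\int_{-R}^RF\le ce^{3R}\int_\R e^{-2|z|}F(z)\,dz.
\]
Take $R=c_0\max_{t\le1}|W_t|$, and let $L^*$ be the maximum of the local times of $W$ at time $1$. By the occupation times formula,
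\[
\int_0^1|(f-\ell)(\varsigma W_t)|^2\,dt\le cL^*e^{3R}\int_\R e^{-2|z|}F(z)\,dz.
\]
Both $e^{3R}$ and $L^*$ have moments of all orders, see \cite[Chapter XI, \S2]{RY} for the latter. Since $T_1f=T_1(f-\ell)$, the BDG inequality completes the proof.
\end{proof}

As $\int F\le2\omega_\R(f,\sqrt h)^2$, the bound \eqref{keyup} implies
\begin{equation}\label{intsup}
\int_K\|T_hf(x)\|_p^2\,dx\le ch\,\omega_\R(f,\sqrt h)^2,\qquad\sup_{x\in K}\|T_hf(x)\|_p^2\le c\sqrt h\,\omega_\R(f,\sqrt h)^2.
\end{equation}

\section{The order of the minimal errors}\label{sec:order}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sec:scheme}

Assume (global reg), and let $(\Fc_t)$ be the augmented filtration of $W$. Consider a discretization $\pi$ given by $0=t_0<\dots<t_N=1$, and put $h_i=t_i-t_{i-1}$ and $|\pi|=\max_ih_i$. Let $\EE_i$ and $\bE_i$ denote conditional expectation given $\Fc_{t_{i-1}}$ and given $\Fc_{t_{i-1}}\vee\sigma(W_{t_i})$, respectively. Put $\Pi^iZ=Z-\bE_iZ$.

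We define a scheme recursively, starting from $\widehat Y_0=G(x_0)$. Let $\check Y$ be the solution of \eqref{sdeY} on $[t_{i-1},t_i]$ that starts from $\widehat Y_{i-1}$, and put $\widehat Y_i=\bE_i[\check Y_{t_i}]$. This is a measurable function of $\widehat Y_{i-1}$ and $W_{t_i}-W_{t_{i-1}}$. Hence
\[
\widehat X^\pi=G^{-1}(\widehat Y_N)
\]
is a measurable function of $W_{t_1},\dots,W_{t_N}$.

Put $d_i=Y_{t_i}-\widehat Y_i$ and $\eta_i=\Pi^iY_{t_i}$. By the Markov property,
\[
\EE_i[|\eta_i|^p]=v_{p,i}^p,\quad\text{where }v_{p,i}=v_p(h_i,X_{t_{i-1}}).
\]
Let $\alpha_t$ and $\beta_t$ be the difference quotients of $a$ and $b$ between $Y_t$ and $\check Y_t$. If $Y_t=\check Y_t$, set them equal to $a'(Y_t)$ and $b'(Y_t)$. These processes are bounded, and $Y-\check Y$ solves a linear equation on each step. Thus $Y_{t_i}-\check Y_{t_i}=d_{i-1}Q_i$ with
\[
Q_i=\exp\Bigl(\int_{t_{i-1}}^{t_i}(\alpha_t-\tfrac12\beta_t^2)\,dt+\int_{t_{i-1}}^{t_i}\beta_t\,dW_t\Bigr).
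\]
Taking conditional expectations, we obtain
\begin{equation}\label{rec}
d_i=d_{i-1}\bE_i[Q_i]+\eta_i,\qquad|\EE_i[Q_i]-1|\le ch_i,\qquad\EE_i[|Q_i-1|^p]\le ch_i^{p/2}.
\end{equation}

Since $G$ is bi-Lipschitz continuous, Theorem~\ref{thm:upper} follows from the next proposition, applied to the equidistant discretization. The case $p<2$ is covered by Jensen's inequality.

\begin{prop}\label{prop:upper}
Let $p,q\ge2$ and $r_\pi=\sum_{j\in\Rc}\omega_{K_j}(\sqrt{|\pi|})+|\pi|$. Then for all discretizations $\pi$,
\[
\Bigl\|\Bigl(\sum_iv_{p,i}^2\Bigr)^{1/2}\Bigr\|_q\le cr_\pi,\qquad\bigl\|\max_i|d_i|\bigr\|_p\le cr_\pi.
\]
\end{prop}

\begin{proof}
Let $\phi\ge0$ vanish outside $K$ and satisfy $\int\phi\le h_iw$ and $\sup\phi\le\sqrt{h_i}\,w$ for some number $w$. By the density bound of Lemma~\ref{lem:dens}, for $l<i$,
\begin{equation}\label{kh}
\EE[\phi(X_{t_{i-1}})|\Fc_{t_l}]\le cw\min\Bigl(\sqrt{h_i},\frac{h_i}{\sqrt{t_{i-1}-t_l}}\Bigr)\le cw\int_{t_{i-1}}^{t_i}\frac{dt}{\sqrt{t-t_l}}.
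\end{equation}
By \eqref{intsup} and \eqref{M3}, this applies to $\phi_i=1_{K_j}\|T_{h_i}\Lambda_j(\cdot)\|_p^2$ with $w=cr_\pi^2$, for each $j\in\Rc$. Hence $Z_i=\phi_i(X_{t_{i-1}})$ satisfies $\EE_l[\sum_{i\ge l}Z_i]\le cr_\pi^2$ for all $l$. For $k\in\N$, Khasminskii's argument of successive conditioning gives
\[
\EE\Bigl[\Bigl(\sum_iZ_i\Bigr)^k\Bigr]\le k!\sum_{i_1\le\dots\le i_k}\EE[Z_{i_1}\cdots Z_{i_k}]\le k!\,(cr_\pi^2)^k.
\]
For $j\notin\Rc$ the corresponding $Z_i$ vanish almost surely. By Lemma~\ref{lem:expand}, the remaining part of $\sum_iv_{p,i}^2$ is at most $c|\pi|^2\sup_t(1+X_t^2)^2$. This proves the first estimate.

The $\eta_i$ are martingale differences, and $\sum_iv_{p,i}^p\le(\sum_iv_{p,i}^2)^{p/2}$. So \eqref{ros} gives $\|\max_l|\sum_{i\le l}\eta_i|\|_p\le cr_\pi$. By \eqref{rec},
\[
d_l=\sum_{i\le l}\eta_i+\sum_{i\le l}d_{i-1}(\bE_i[Q_i]-\EE_i[Q_i])+\sum_{i\le l}d_{i-1}(\EE_i[Q_i]-1).
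\]
The second sum is a martingale. The BDG and Minkowski inequalities yield
\[
\bigl\|\max_{i\le l}|d_i|\bigr\|_p^2\le cr_\pi^2+c\sum_{i\le l}h_i\|d_{i-1}\|_p^2,
\]
and the discrete Gronwall lemma gives the second estimate.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

We may assume that $\Lambda$ is not affine on $J$, since otherwise $\omega_J=0$. Choose compact intervals $J_1,J_2,J_3\subset I$ with
\[
J\subset\intr J_1,\qquad J_1\subset\intr J_2,\qquad J_2\subset\intr J_3,\qquad\PP(X_{t^*}\in J_2)>0.
\]
In this subsection $G$, $b$, $\Lambda_1$, $T_h$, $\eta_h$ and $v_p$ refer to the localized coefficients for $J_3$. In particular, $a=0$ and Lemma~\ref{lem:key} applies to all $x\in\R$. We first construct the set on which the noise will be resampled.

\begin{lemma}\label{lem:good}
There are $c^*,c,h_0\in(0,\infty)$ such that for all $h\le h_0$ the set $B_h=\{x\in J_1\colon v_4(h,x)\le c^*v_2(h,x)\}$ satisfies
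\[
m_h:=\frac1h\int_{B_h}v_2(h,x)^2\,dx\ge c\,\omega_J(\sqrt h)^2.
\]
\end{lemma}

\begin{proof}
Put $\delta=\sqrt h$ and $v_p=v_p(h,\cdot)$. Suppose first that $\omega_J(\delta)/\delta^2\to\infty$ as $\delta\to0$. Let
\[
w(x)=e^{-\dist(x,J)/\delta},\qquad\Theta=\sup_{r\le\delta}\int_\R w\,|\Delta_r^2\Lambda_1|^2\ \ge\ \omega_J(\delta)^2.
\]
We have $w(x)\le e^{|z-x|/\delta}w(z)$ for all $x,z$. Integrating \eqref{keylow} and \eqref{keyup} against $w$ and using Lemma~\ref{lem:expand}(i), we get
\[
\int wv_2^2\ge c_1h\Theta-c_2h^3,\qquad\int wv_4^2\le c_3(h\Theta+h^3).
\]
Since $h^2=o(\Theta)$, it follows for small $h$ that $\int wv_2^2\ge c_1h\Theta/2$ and $\int wv_4^2\le c_4\int wv_2^2$. Take $c^*=\sqrt{2c_4}$. Then the set $\{v_4>c^*v_2\}$ carries at most half of $\int wv_2^2$. By Lemma~\ref{lem:expand}(iii), the complement of $J_1$ contributes $o(h^3)$. As $w\le1$, the claim follows.

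In the remaining case, \eqref{M2} shows that $\lambda\in W^{1,2}(J)$ and $\omega_J(\delta)\le c\delta^2$. The continuous version of $\lambda$ is not constant, and $b'=-2\lambda\circ G^{-1}$ on $G(J)$ by \eqref{Sprime}. So for all $x$ in a subset of $\intr J$ of positive measure, $b''$ exists at $y=G(x)$ and is non-zero. Fix such an $x$, and write $b_0,b_1,b_2$ for $b(y),b'(y),b''(y)$. Then
\[
b(y+z)=b_0+b_1z+\tfrac12b_2z^2+z^2\epsilon(z),
\]
where $\epsilon$ is bounded and tends to $0$ as $z\to0$. The solution $Y$ of \eqref{sdeY} starting from $y$ satisfies $Y_t-y=b_0W_t+\frac12b_0b_1(W_t^2-t)+O(t^{3/2})$ in every $L^q$. Therefore, in $L^4$,
\[
b(Y_t)=b_0+b_0b_1W_t+\tfrac12(b_0b_1^2+b_0^2b_2)(W_t^2-t)+\tfrac12b_0^2b_2\,t+o(t).
\]
The It\^o integrals of $1$, $W_t$ and $W_t^2-t$ over $[0,h]$ are polynomials in $W_h$. Hence, in $L^4$,
\[
\eta_h(x)=\tfrac12b_0^2b_2\int_0^h(t-h/2)\,dW_t+o(h^{3/2}).
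\]
Thus $v_2(h,x)^2/h^3\to b_0^4b_2^2/48>0$ and $v_4(h,x)/v_2(h,x)\to3^{1/4}$. With $c^*=2$, Fatou's lemma gives $\liminf_{h\to0}m_h/h^2>0$.
\end{proof}

We use the following classical fact, see \cite[Section 4.11]{IM} or \cite[Section II.1]{BS}. A regular linear diffusion, possibly killed on leaving an open interval, has a transition density with respect to its speed measure. This density is symmetric, continuous and strictly positive. Let $\sm$ be the speed measure of the localized equation, normalized by $\sm(J_2)=1$. On $J_2$ its Lebesgue density is bounded above and away from zero.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $0<\eps<\min(h_0,1-t^*)$. We fix $\eps$ in Step 3, and until then no constant depends on it. Given $t_1,\dots,t_n$, put $h=\eps/(2n)$ and $u_i=ih$. Let $\Sc$ be the set of all $i\in\{1,\dots,2n\}$ for which $(1-\eps+u_{i-1},1-\eps+u_i)$ contains none of the points $t_1,\dots,t_n$. Then $\#\Sc\ge n$.

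\emph{Step 1: the coupling.} Let $V$ be a Brownian motion on $[0,\eps]$. Let $V'$ have the same values as $V$ at $u_0,\dots,u_{2n}$ and independent Brownian bridges in between. Let $Z$ solve the localized equation driven by $V$, with an initial value $Z_0$ of law $\sm|_{J_2}$ that is independent of $(V,V')$. On $[u_{i-1},u_i]$ put
\[
\widetilde V=\begin{cases}V',&\text{if }i\in\Sc\text{ and }Z_{u_{i-1}}\in B_h,\\ V,&\text{otherwise.}\end{cases}
\]
Let $\Gc_i$ be generated by $Z_0$ and by $(V,V')$ up to time $u_i$. The choice on the $i$-th step is $\Gc_{i-1}$-measurable, and the increments of $(V,V')$ after $u_{i-1}$ are independent of $\Gc_{i-1}$. So $\widetilde V$ is a Brownian motion independent of $Z_0$. It agrees with $V$ at all times $t_l-(1-\eps)$ that lie in $[0,\eps]$. Let $\widetilde Z$ solve the localized equation driven by $\widetilde V$, with $\widetilde Z_0=Z_0$.

\emph{Step 2: the distance of the two solutions.} Put $D_i=G(Z_{u_i})-G(\widetilde Z_{u_i})$ and $D=D_{2n}$. As in \cite{ELL25}, consider the two solutions of \eqref{sdeY} on $[u_{i-1},u_i]$ that start from $G(Z_{u_{i-1}})$ and are driven by $V$ and by $\widetilde V$. Let $\theta_i$ be their difference at time $u_i$, and put $\zeta_i=D_i-D_{i-1}-\theta_i$.

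Since $a=0$, both $(\theta_i)$ and $(\zeta_i)$ are martingale differences with respect to $(\Gc_i)$. The variable $\zeta_i$ compares the increments of two solutions with the same noise, so $\|\zeta_i\|_p\le c\sqrt h\,\|D_{i-1}\|_p\le c\sqrt h\,\|D\|_p$ for $p\in\{2,4\}$. Thus $\|\sum_i\zeta_i\|_p\le c\sqrt\eps\,\|D\|_p$, and for small $\eps$,
\begin{equation}\label{Dtheta}
\tfrac12\|D\|_p\le\Bigl\|\sum_i\theta_i\Bigr\|_p\le2\|D\|_p,\quad p\in\{2,4\}.
\end{equation}
Put $f_i=1_\Sc(i)\,1_{B_h}(Z_{u_{i-1}})\,v_2(h,Z_{u_{i-1}})^2$ and $\Sigma=\sum_i\EE[f_i]$. Lemma~\ref{lem:expand}(iii), Lemma~\ref{lem:good} and \eqref{M1} give $f_i\le ch^2\le cm_h$. On a resampled step the two solutions are conditionally independent and identically distributed, given $\Gc_{i-1}$ and $V_{u_i}$. With the definition of $B_h$ we obtain
\[
\EE[\theta_i^2|\Gc_{i-1}]=2f_i,\qquad\EE[\theta_i^4|\Gc_{i-1}]\le16(c^*)^4f_i^2\le cm_hf_i.
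\]
By Lemma~\ref{lem:dens},
\[
\EE\Bigl[\sum_{l\ge i}f_l\Bigm|\Gc_{i-1}\Bigr]\le f_i+c\sum_{l=1}^{2n}\frac{hm_h}{\sqrt{lh}}\le cm_h.
\]
Hence $\EE[(\sum_if_i)^2]\le cm_h\Sigma$. Now \eqref{ros} and \eqref{Dtheta} yield
\[
\EE[D^2]\ge\Sigma/2,\qquad\EE[D^4]\le cm_h\Sigma.
\]
By the symmetry of the transition density, for small $\eps$, all $t\le\eps$ and all Borel sets $B\subset J_1$,
\[
\PP(Z_t\in B)=\int_B\PP(Z_t\in J_2|Z_0=y)\,\sm(dy)\ge\tfrac12\sm(B).
\]
Therefore $\Sigma\ge cnhm_h\ge c\eps m_h$. The Paley--Zygmund inequality gives $\PP(D^2\ge\Sigma/4)\ge c\Sigma/m_h$. Since $G$ is bi-Lipschitz continuous, we conclude that
\begin{equation}\label{PZ}
\PP(|Z_\eps-\widetilde Z_\eps|\ge2r)\ge c_1\eps,\quad\text{where }r=c_2\sqrt{\eps m_h}.
\end{equation}

\emph{Step 3: localization.} Starting from any $x\in J_2$, the process $Z$ leaves $\intr J_3$ by time $\eps$ with probability at most $c_3\eps^2$. Fix $\eps$ so small that, in addition, $c_3\eps\le c_1/4$. Put
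\[
P(x)=\tfrac12\PP(|Z_\eps-\widetilde Z_\eps|\ge2r\,|\,Z_0=x)-c_3\eps^2,\quad x\in J_2.
\]
Then $\int_{J_2}P\,d\sm\ge c_1\eps/4$ by \eqref{PZ}. Let $U$ be a measurable function of the values of $V$ at those times $t_l-(1-\eps)$ that lie in $[0,\eps]$. Given $Z_0=x$, the pairs $(Z_\eps,U)$ and $(\widetilde Z_\eps,U)$ have the same law. The triangle inequality therefore gives
\[
\PP\bigl(|Z_\eps-U|\ge r\text{ and }Z\text{ stays in }\intr J_3\bigm|Z_0=x\bigr)\ge P(x).
\]
We apply this conditionally on $\Fc_{1-\eps}$, with $V=W_{1-\eps+\cdot}-W_{1-\eps}$, $x=X_{1-\eps}$ and $U=g(W_{t_1},\dots,W_{t_n})$. If $Z$ stays in $\intr J_3$, then $Z_\eps=X_1$. Hence
\[
\PP(|X_1-g(W_{t_1},\dots,W_{t_n})|\ge r)\ge\EE[(1_{J_2}P_+)(X_{1-\eps})].
\]
The transition density of the localized diffusion killed on leaving $\intr J_3$, taken at time $1-\eps-t^*$, is bounded away from zero on $J_2\times J_2$. Since $\PP(X_{t^*}\in J_2)>0$, the law of $X_{1-\eps}$ dominates a positive multiple of $\sm|_{J_2}$. So the last expectation is at least a positive constant that does not depend on $n$, $t_1,\dots,t_n$ or $g$. By Lemma~\ref{lem:good} and \eqref{M1} we have $r\ge c\,\omega_J(n^{-1/2})$. This proves the main assertion.

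Finally, let $\lambda$ have distinct one-sided limits at $\xi$, and choose $J$ with $\xi\in\intr J$. Then $\delta^{-1}\Delta_\delta^2\Lambda(\xi+\delta z)\to\gamma(\xi)(1-|z|)$ for $|z|\le1$ as $\delta\to0$. By Fatou's lemma, $\omega_J(\delta)\ge c\delta^{3/2}$ for $\delta\le1$. Markov's inequality gives the bound for $e_p(n)$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:char}}

Theorem~\ref{thm:lower} shows that (i) implies (ii). Assume (ii). If $\lambda$ is a.e.\ constant on $I$ and $H$ is a primitive of $1/\sigma$, then $H(X_1)=H(x_0)+\lambda+W_1$, and (i) is trivial. Otherwise $1/n=O(r_n)$ by \eqref{M1}.

Let $\widehat X_n$ be a conditional median of $X_1$ given $W_{1/n},\dots,W_1$, and let $U$ be any measurable function of these values. On $\{|\widehat X_n-U|>r\}$ the conditional probability of $\{|X_1-U|>r\}$ is at least $1/2$. Hence
\[
\PP(|X_1-\widehat X_n|>2r)\le3\,\PP(|X_1-U|>r).
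\]
Given $\eps>0$, choose a compact interval $J'\subset I$ such that $X$ stays in $\intr J'$ with probability at least $1-\eps$. Let $Z$ be the solution of the corresponding localized equation with $Z_0=x_0$. By Theorem~\ref{thm:upper}, \eqref{M3} and (ii), we can choose $U$ with $\EE[|Z_1-U|]\le c_\eps r_n$. Thus $\PP(|X_1-\widehat X_n|>2c_\eps r_n/\eps)\le6\eps$ for all $n$, which proves (i).\qed

\section{The asymptotic constants}\label{sec:const}

Throughout this section we assume (global reg) and that $\lambda$ agrees a.e.\ on $K$ with a function of bounded variation. We use the notation of Section~\ref{sec:scheme}. Put
\begin{equation}\label{Mgen}
\Ec_t=\exp\Bigl(\int_0^t\bigl(a'-\tfrac12(b')^2\bigr)(Y_s)\,ds+\int_0^tb'(Y_s)\,dW_s\Bigr),\qquad M_t=\frac{G'(X_t)\,\Ec_1}{G'(X_1)\,\Ec_t}.
\end{equation}
With this $M$, define $A$ and $C_p$ by \eqref{A} and \eqref{Cp}. The sum in \eqref{A} may now be infinite. However, $\sum_\xi\gamma(\xi)^2<\infty$, so $A_1$ has moments of all orders and $C_p<\infty$. We prove the following more general form of the limit relation in Theorem~\ref{thm:const}.

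\begin{theorem}\label{thm:bv}
Under the assumptions of this section, $\lim_{n\to\infty}n^{3/4}e_p(n)=C_p$ for every $p\in(0,\infty)$.
\end{theorem}

If $\mu(x_0)=\sigma(x_0)=0$, then $X$ is constant and both sides vanish. We exclude this case from now on.

\subsection{The conditional law of the error}

Let $(\pi_n)$ be a sequence of discretizations, possibly indexed by a subsequence of $\N$, with $|\pi_n|\le c/n$. Define $f_n=(nh_i)^{3/2}$ on $(t_{i-1},t_i]$, and suppose that
\begin{equation}\label{weak}
f_n\to f\quad\text{weakly* in }L^\infty([0,1]).
\end{equation}
By \eqref{M4} we have $r_{\pi_n}\le cn^{-3/4}$ in Proposition~\ref{prop:upper}. Let $\Ac_n$ be generated by the values of $W$ at the points of $\pi_n$.

\begin{prop}\label{prop:clt}
Every subsequence has a further subsequence along which, almost surely, the conditional law of $n^{3/4}(X_1-\widehat X^{\pi_n})$ given $\Ac_n$ converges weakly to the centered normal law with variance $\kappa\int_0^1f\,dA$.
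\end{prop}

The proof needs three lemmas. The first linearizes the error.

\begin{lemma}\label{lem:lin}
We have
\[
X_1-\widehat X^{\pi_n}=\frac{\Ec_1}{G'(X_1)}\sum_i\Ec_{t_{i-1}}^{-1}\eta_i+o_\PP(n^{-3/4}).
\]
\end{lemma}

\begin{proof}
Put $P_i=\Ec_{t_i}/\Ec_{t_{i-1}}$ and $U_i=\bE_i[Q_i]-P_i=\bE_i[Q_i-P_i]-\Pi^iP_i$. By \eqref{rec}, telescoping gives
\[
\Ec_1^{-1}d_N=\sum_i\Ec_{t_{i-1}}^{-1}(\eta_i+R_i),\qquad R_i=d_{i-1}P_i^{-1}U_i+(P_i^{-1}-1)\eta_i.
\]
We claim that
\begin{equation}\label{three}
\sum_i\Bigl(\EE[U_i^2]+\EE\bigl[|\EE_i[U_i]|\bigr]+\EE\bigl[|\Pi^iP_i^{-1}|^2\bigr]\Bigr)\to0.
\end{equation}
By Lemma~\ref{lem:occ}, the functions $a$ and $b$ are differentiable at $Y_t$ for $dt\otimes\PP$-almost all $(t,\omega)$. By Proposition~\ref{prop:upper}, $\check Y_t-Y_t\to0$ in probability. Dominated convergence gives
\[
\epsilon_n:=\EE\int_0^1\bigl(|\alpha_t-a'(Y_t)|^2+|\beta_t-b'(Y_t)|^2\bigr)\,dt\to0.
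\]
With integrals taken over $[t_{i-1},t_i]$, the linear equations for $Q_i$ and $P_i^{\pm1}$ yield
\begin{gather*}
\Bigl\|Q_i-1-\int\beta\,dW\Bigr\|_2+\Bigl\|P_i^{\pm1}-1\mp\int b'(Y)\,dW\Bigr\|_2\le ch_i,\\
\Bigl|\EE_i\Bigl[Q_i-P_i-\int(\alpha-a'(Y))\,dt\Bigr]\Bigr|\le ch_i^{3/2}.
\end{gather*}
Hence $\sum_i\EE[|Q_i-P_i|^2]\le c(\epsilon_n+|\pi_n|)$ and $\sum_i\EE[|\EE_i[U_i]|]\le c(\epsilon_n+|\pi_n|)^{1/2}$. For every bounded continuous adapted process $H$ we have $\Pi^i[H_{t_{i-1}}(W_{t_i}-W_{t_{i-1}})]=0$. Therefore
\[
\limsup_n\sum_i\EE\Bigl[\Bigl|\Pi^i\int_{t_{i-1}}^{t_i}b'(Y_t)\,dW_t\Bigr|^2\Bigr]\le\EE\int_0^1|b'(Y_t)-H_t|^2\,dt.
\]
The right-hand side can be made arbitrarily small. So $\sum_i\EE[|\Pi^iP_i^{\pm1}|^2]\to0$, and \eqref{three} follows.

We have $\EE_i[U_i^4+(P_i^{-1}-1)^4]\le ch_i^2$ and $\bE_i[\eta_i]=0$. The Cauchy--Schwarz inequality gives
\begin{align*}
\EE_i[R_i^2]&\le cd_{i-1}^2\bigl(\EE_i[U_i^2]+h_i^2\bigr)+ch_iv_{4,i}^2,\\
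|\EE_i[R_i]|&\le|d_{i-1}|\Bigl(|\EE_i[U_i]|+c\bigl(h_i\EE_i[U_i^2]\bigr)^{1/2}\Bigr)+\bigl(\EE_i[|\Pi^iP_i^{-1}|^2]\bigr)^{1/2}v_{2,i}.
\end{align*}
By \eqref{three} and Proposition~\ref{prop:upper}, it follows that $\sum_i\EE_i[R_i^2]=o_\PP(n^{-3/2})$ and $\sum_i|\EE_i[R_i]|=o_\PP(n^{-3/4})$. Since $\Ec^{-1}$ has bounded paths, Lenglart's inequality shows that $\sum_i\Ec_{t_{i-1}}^{-1}R_i=o_\PP(n^{-3/4})$. Finally, $X_1-\widehat X^{\pi_n}=d_N/G'(X_1)+O(d_N^2)$.
\end{proof}

\begin{lemma}\label{lem:meas}
As $h\to0$, the measures $\nu_h(dx)=h^{-5/2}1_K(x)v_2(h,x)^2\,dx$ converge weakly to
\[
\nu=\kappa\sum_\xi\gamma(\xi)^2G'(\xi)^2|\sigma(\xi)|^3\,\delta_\xi.
\]
\end{lemma}

\begin{proof}
Let $\phi\ge0$ be continuous on $K$, and consider the seminorms
\[
N_h(u)=\Bigl(4h^{-5/2}\int_K\phi(x)G'(x)^2\|T_hu(x)\|_2^2\,dx\Bigr)^{1/2}.
\]
Put $\Lambda_*=\sum_j\Lambda_j$. By Lemma~\ref{lem:expand}(i), $(\int\phi\,d\nu_h)^{1/2}=N_h(\Lambda_*)+O(h^{1/4})$. The function $\Lambda_*'$ has bounded variation and the same jumps as $\lambda$, all of which lie in $K^0$. Enumerate them as $z_1,z_2,\dots$, and put $u_k=\sum_{l\le k}\gamma(z_l)(\cdot-z_l)_+$. By \eqref{intsup} and \eqref{M4},
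\[
\limsup_{h\to0}N_h(\Lambda_*-u_k)\le c\sup_{l>k}|\gamma(z_l)|^{1/2},
\]
with $\sup\emptyset=0$. The right-hand side tends to $0$ as $k\to\infty$, so it suffices to find the limit of $N_h(u_k)$.

For $u=(\cdot-\xi)_+$ and $x\in K$, It\^o's formula for a primitive of $u$ gives
\[
-2T_hu(x)=\sigma(x)\,\Pi_h\int_0^h1_{\{x+\sigma(x)W_t>\xi\}}\,dt.
\]
By scaling and symmetry,
\[
4\|T_hu(x)\|_2^2=\sigma^2(x)h^2\,\psi\Bigl(\frac{x-\xi}{|\sigma(x)|\sqrt h}\Bigr),\qquad\psi(z)=\Bigl\|\Pi_1\int_0^11_{\{W_t>z\}}\,dt\Bigr\|_2^2.
\]
The function $\psi$ is continuous and even, and $\psi(z)\le2e^{-z^2/2}$. Moreover, $\int_\R\psi=\kappa$; this is the constant $v_o^2$ computed in \cite[Section 3]{IP}. The substitution $x=\xi+\sqrt h\,z$ now gives $N_h(u)^2\to\kappa\,\phi(\xi)G'(\xi)^2|\sigma(\xi)|^3$. By the Gaussian bound on $\psi$, the mixed terms for distinct jumps vanish in the limit. This proves the lemma.
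\end{proof}

The next lemma is an approximation of local time of the type studied in \cite{Jac98}. We need it for arbitrary non-equidistant discretizations. Put
\[
\Gamma_t=\int\sigma(y)^{-2}L_t^y\,\nu(dy).
\]

\begin{lemma}\label{lem:lln}
For every continuous process $H$,
\[
n^{3/2}\sum_iH_{t_{i-1}}v_{2,i}^2\to\int_0^1H_tf(t)\,d\Gamma_t\quad\text{in probability.}
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:expand}, the terms with $X_{t_{i-1}}\notin K$ contribute $O_\PP(n^{-1/2})$. Put
\[
Z_i=n^{3/2}1_K(X_{t_{i-1}})v_{2,i}^2,\qquad U_i=Z_i-\int_{t_{i-1}}^{t_i}f\,d\Gamma.
\]
The measure $f\,d\Gamma$ has no atoms, and the $Z_i$ are non-negative. Approximating $H$ by step functions, we see that it suffices to prove $\max_k\|\sum_{i\le k}U_i\|_2\to0$.

Let $\pd$ be the density from Lemma~\ref{lem:dens}. For $l<i-1$, that lemma gives
\begin{align*}
\EE[U_i|X_{t_l}=x]={}&\int_{t_{i-1}}^{t_i}f_n(t)\int\pd_{t_{i-1}-t_l}(x,y)\,\nu_{h_i}(dy)\,dt\\
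&-\int_{t_{i-1}}^{t_i}f(t)\int\pd_{t-t_l}(x,y)\,\nu(dy)\,dt.
\end{align*}
Since $\sup_Kv_2(h,\cdot)^2\le ch^2$ and $\int_Kv_2(h,x)^2dx\le ch^{5/2}$, we may apply \eqref{kh}. It shows that the indices $i>l$ with $t_{i-1}-t_l<\eps$ contribute at most $c\sqrt{\eps+|\pi_n|}$ to $\sum_{i>l}\EE[|U_i|\,|X_{t_l}=x]$. It also shows that $\sum_i\EE[|U_i|]\le c$.

For the other indices we use that the functions $\pd_\cdot(x,\cdot)$, $x\in\R$, are uniformly bounded and equicontinuous on $[\eps,1]\times K$. So the convergence $\nu_h\to\nu$ is uniform over the test functions $\pd_t(x,\cdot)$, and $t_{i-1}$ may be replaced by $t$ in the first integral, with a uniformly small error. The functions
\[
t\mapsto1_{[s',s'']}(t)\int\pd_{t-s}(x,y)\,\nu(dy),\qquad x\in\R,\quad\eps\le s+\eps\le s'\le s''\le1,
\]
form a relatively compact subset of $L^1([0,1])$, on which \eqref{weak} holds uniformly. Letting first $n\to\infty$ and then $\eps\to0$, we obtain
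\[
\epsilon_n:=\max_{l<k}\,\sup_x\Bigl|\sum_{i=l+1}^k\EE[U_i|X_{t_l}=x]\Bigr|\to0.
\]
Next, $Z_i\le c\sqrt{h_i}$, and the conditional expectation of the increase of $\Gamma$ over a time interval of length $h$ is at most $c\sqrt h$. Hence $\EE[U_i^2]\le c\sqrt{h_i}\,\EE[Z_i+\Gamma_{t_i}-\Gamma_{t_{i-1}}]$. Since $U_i$ is $\Fc_{t_i}$-measurable, the Markov property gives
\[
\EE\Bigl[\Bigl(\sum_{i\le k}U_i\Bigr)^2\Bigr]\le\sum_i\EE[U_i^2]+2\epsilon_n\sum_i\EE[|U_i|]\le c\sqrt{|\pi_n|}+c\epsilon_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clt}]
Put $\zeta_i=n^{3/4}\Ec_{t_{i-1}}^{-1}\eta_i$. The increments of $W$ after $t_i$ are independent of $\Fc_{t_i}$. So the $\zeta_i$ are martingale differences for the filtration $(\Fc_{t_i}\vee\Ac_n)_i$, with conditional variances $\bE_i[\zeta_i^2]$. By Lemma~\ref{lem:expand}(iii) and Proposition~\ref{prop:upper},
\[
\sum_i\EE[\zeta_i^4]\le cn^3|\pi_n|^2\,\EE\Bigl[\sup_t\bigl(\Ec_t^{-4}(1+X_t^2)^2\bigr)\sum_iv_{4,i}^2\Bigr]\le cn^{-1/2}.
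\]
The variables $\bE_i[\zeta_i^2]-\EE_i[\zeta_i^2]$ are martingale differences for $(\Fc_{t_i})_i$, so their sum tends to $0$ in $L^2$. With Lemma~\ref{lem:lln} we get
\[
\sum_i\bE_i[\zeta_i^2]\to V:=\int_0^1\Ec_t^{-2}f(t)\,d\Gamma_t\quad\text{in probability.}
\]

Let $\PP_n^\omega$ be a regular conditional distribution of $W$ given $\Ac_n$. Suppose that functionals $R_n$ of $W$ converge to $R$ in probability. Since $|\pi_n|\to0$, there are $\Ac_n$-measurable $\widehat R_n$ with $\widehat R_n\to R$ in probability. Along a subsequence, $\widehat R_n\to R$ and $\EE[|R_n-\widehat R_n|\wedge1|\Ac_n]\to0$ almost surely. For almost every $\omega$, the variables $R_n$ then converge in $\PP_n^\omega$-probability to the constant $R(\omega)$.

We apply this to $\sum_i\bE_i[\zeta_i^2]$, to $\Ec_1/G'(X_1)$, and to $n^{3/4}$ times the remainder in Lemma~\ref{lem:lin}. We also choose the subsequence such that $\EE[\sum_i\zeta_i^4|\Ac_n]\to0$ almost surely. For almost every $\omega$, the $\zeta_i$ form under $\PP_n^\omega$ a martingale difference array that satisfies Lyapunov's condition, and the sum of their conditional variances converges in probability to the constant $V(\omega)$. By the martingale central limit theorem \cite[Corollary 3.1 and the remarks following it]{HH}, their sum is asymptotically centered normal with variance $V(\omega)$. The claim follows from Lemma~\ref{lem:lin} and Slutsky's lemma, because $\Ec_1^2V/G'(X_1)^2=\kappa\int_0^1f\,dA$ by \eqref{Mgen}.
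\end{proof}

\subsection{Proof of Theorem~\ref{cor:pwLipNew}}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:bv}]
Let $\eps\in(0,1)$, and let $\mathcal N$ be a standard normal random variable independent of $W$.

For the upper bound, let $\rho$ be a positive probability density and put $\rho_\eps=(1-\eps)\rho+\eps$. Define $\pi_n$ by $\int_0^{t_i}\rho_\eps=i/n$. Then $|\pi_n|\le1/(\eps n)$. By Lebesgue's differentiation theorem, $f_n$ converges boundedly and almost everywhere to $f=\rho_\eps^{-3/2}$. By Proposition~\ref{prop:clt}, $n^{3/4}(X_1-\widehat X^{\pi_n})$ converges in law to $(\kappa\int f\,dA)^{1/2}\mathcal N$. By Proposition~\ref{prop:upper} it is bounded in every $L^q$, so its $p$-th absolute moments converge. Since $f\le(1-\eps)^{-3/2}\rho^{-3/2}$, it follows that $\limsup_nn^{3/4}e_p(n)\le C_p$.

For the lower bound, take for each $n$ an approximation $\widehat X_n$ based on $n$ evaluations of $W$. Pass to a subsequence along which $n^{3p/4}\EE[|X_1-\widehat X_n|^p]$ tends to its limit inferior. Let $\pi_n$ consist of the evaluation times and the points $i/\lceil\eps n\rceil$. Then $|\pi_n|\le1/(\eps n)$ and
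\[
\int_0^1f_n^{-2/3}\,dt=\frac Nn\le1+\eps+\frac1n.
\]
After passing to a further subsequence, \eqref{weak} and the convergence in Proposition~\ref{prop:clt} hold. The functional $f\mapsto\int f^{-2/3}$ is convex and lower semicontinuous on the non-negative functions in $L^2([0,1])$, hence weakly lower semicontinuous. So $\int f^{-2/3}\le1+\eps$. Normalizing $f^{-2/3}$ gives a positive probability density $\rho$ with $f\ge(1+\eps)^{-3/2}\rho^{-3/2}$ almost everywhere. Lebesgue null sets do not matter here, since by Lemma~\ref{lem:dens} each of them is almost surely a null set for $dA$.

Let $\mathsf P_n$ be the conditional law in Proposition~\ref{prop:clt} and $\mathsf P$ its limit. Since $\widehat X_n-\widehat X^{\pi_n}$ is $\Ac_n$-measurable, for every $R>0$,
\[
n^{3p/4}\,\EE[|X_1-\widehat X_n|^p|\Ac_n]\ge\inf_{y\in\R}\int(|z-y|^p\wedge R)\,\mathsf P_n(dz).
\]
The integrands are uniformly bounded and equicontinuous, so the integrals converge uniformly in $y$. As $\mathsf P$ is symmetric and unimodal, the limiting integral is minimal at $y=0$. Fatou's lemma and $R\to\infty$ give
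\[
\liminf_nn^{3p/4}\,\EE[|X_1-\widehat X_n|^p]\ge\EE[|\mathcal N|^p]\,\EE\Bigl[\Bigl(\kappa\int_0^1f\,dA\Bigr)^{p/2}\Bigr]\ge(1+\eps)^{-3p/4}C_p^p.
\]
Letting $\eps\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
\makeatletter\def\@currentlabel{\ref{thm:const}}\makeatother\label{cor:pwLipNew}%
Under (A1)--(A3), the assumptions of this section hold with small intervals $K_i^0\subset K_i$ centered at $\xi_i$. We check that \eqref{Mgen} agrees with \eqref{M}. Almost everywhere,
\[
a'\circ G=\mu_1'-2\varphi\mu_1,\qquad b'\circ G=\sigma'-2\varphi\sigma,
\]
and Lemma~\ref{lem:occ} allows us to ignore null sets. The It\^o--Tanaka formula gives
\[
d\ln G'(X_t)=-2\varphi(X_t)\,dX_t-(\varphi'\sigma^2)(X_t)\,dt-\sum_i\bigl(\varphi(\xi_i+)-\varphi(\xi_i-)\bigr)\,dL_t^{\xi_i}.
\]
Using $\varphi\sigma^2=\mu-\mu_1$, we find
\[
d\ln\frac{\Ec_t}{G'(X_t)}=\bigl(\mu'-\tfrac12(\sigma')^2\bigr)(X_t)\,dt+\sigma'(X_t)\,dW_t+\sum_i\frac{\mu(\xi_i+)-\mu(\xi_i-)}{\sigma^2(\xi_i)}\,dL_t^{\xi_i}.
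\]
This is \eqref{M}, so the limit relation follows from Theorem~\ref{thm:bv}.

If the component of $\{\sigma\ne0\}$ containing some jump of $\lambda$ satisfies (reach), then $C_p>0$ by Theorem~\ref{thm:lower}. Otherwise $\gamma(\xi_i)=0$ for all $i\in\Rc$. For these $i$ the function $\lambda$ is Lipschitz continuous on $K_i$, so $\omega_{K_i}(\delta)\le c\delta^2$. Theorem~\ref{thm:upper} then gives $e_p(n)\le c/n$.
\end{proof}

\section*{Appendix}

In both lemmas we assume (global reg). The first one transfers classical heat kernel estimates to the set $K$, although $\sigma$ may vanish elsewhere.

\begin{lemma}\label{lem:dens}
For $t\in(0,1]$ and $x\in\R$, the law of $X_t^x$ has a density $\pd_t(x,\cdot)$ on $K$ with $\pd_t(x,y)\le ct^{-1/2}$. For every $\eps>0$ the functions $(t,y)\mapsto\pd_t(x,y)$, $x\in\R$, are equicontinuous on $[\eps,1]\times K$. For $y\in\intr K$, the local time of $X^x$ satisfies $\EE[L_t^y]=\sigma^2(y)\int_0^t\pd_s(x,y)\,ds$.
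\end{lemma}

\begin{proof}
For the first two statements it suffices to consider $Y$ and one interval $Q=G(K_j)$. Choose bounded open intervals $U,U'$ with $Q\subset U$, $\overline U\subset U'$ and $\overline{U'}\subset\{b\ne0\}$. Continue $a$ and $b$ constantly outside $\overline{U'}$. The resulting coefficients are bounded, Lipschitz continuous and uniformly elliptic. By \cite[Sections 6.4 and 6.5]{Fr}, the corresponding diffusion has a jointly continuous transition density with
\[
\pd_t^*(z,y)\le ct^{-1/2}\exp\bigl(-(y-z)^2/(ct)\bigr),\quad t\le1.
\]
Put $\pd_t^*=0$ for $t\le0$. Then $\pd^*$ is bounded and uniformly continuous on $[-1,1]\times(\partial U\cup\partial U')\times Q$ and on $[\eps,1]\times\overline U\times Q$.

Let $\tau_1$ be the first time at which $Y\in\overline U$. Let $\tau_l'$ be the first exit time from $U'$ after $\tau_l$, and let $\tau_{l+1}$ be the first return to $\overline U$ after $\tau_l'$. By the strong Markov property, $Y_t$ has on $Q$ the density
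\[
y\mapsto\sum_{l\ge1}\EE\bigl[1_{\{\tau_l\le1\}}\pd^*_{t-\tau_l}(Y_{\tau_l},y)-1_{\{\tau_l'\le1\}}\pd^*_{t-\tau_l'}(Y_{\tau_l'},y)\bigr].
\]
All positions in this sum lie in $\partial U\cup\partial U'$, except for $Y_{\tau_1}$ if $\tau_1=0$. Moreover, $\EE[e^{-(\tau_l'-\tau_l)}|\Fc_{\tau_l}]\le q$ on $\{\tau_l<\infty\}$ for a constant $q<1$. Hence $\sum_l\PP(\tau_l\le1)$ is bounded uniformly in the starting point. This gives the bound and the equicontinuity.

By the occupation times formula, the last statement holds for almost every $y\in K$. Both sides are continuous on $\intr K$, the left one by Tanaka's formula and because $X_s^x$ has no atoms in $K$ for $s>0$.
\end{proof}

\begin{lemma}\label{lem:occ}
Unless $\mu(x_0)=\sigma(x_0)=0$, we have $\int_0^11_B(Y_t)\,dt=0$ almost surely for every Borel set $B$ of Lebesgue measure zero.
\end{lemma}

\begin{proof}
For $B\subset\{b\ne0\}$ this follows from the occupation times formula. A common zero $y$ of $a$ and $b$ is never visited, because $Y-y$ solves a linear equation with bounded coefficients and $Y_0\neq y$. By inner regularity it remains to consider a compact null set $B\subset\{b=0\}$ on which $a$ has a fixed strict sign. Put
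\[
\phi_\eps(y)=\int_{-\infty}^y\bigl(1-\dist(z,B)/\eps\bigr)_+\,dz.
\]
As $\eps\to0$, we have $\phi_\eps\to0$ uniformly and $\phi_\eps'\to1_B$ boundedly. Since $|b(y)|\le c\dist(y,B)$, we also have $|b\phi_\eps'|+b^2|\phi_\eps''|\le c\eps$. Applying the It\^o--Tanaka formula to $\phi_\eps(Y)$ and letting $\eps\to0$ gives $\int_0^1(1_Ba)(Y_t)\,dt=0$, and the claim follows.
\end{proof}

\end{document}
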